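\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ee}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bp}{\mathbf p}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\title{Symmetry and Its Breakdown for Oseen--Frank Minimizers\\ on the Unit Ball with Tangential Anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
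Bronsard, Colinet and Stantejsky showed, under an additional hypothesis, that a minimizing harmonic map tangent to the boundary of the unit ball is axially symmetric and has two antipodal defects. They asked what happens for the general Oseen--Frank energy. We prove, with no hypothesis on the minimizer, that it is unique up to rotation and bipolar whenever $K_2\ge K_1$ and the ratio $K_3/K_1$ is either small or close to one. For these ratios, minimizers become twisted below a threshold value of $K_2$ which lies between $K_1-K_3/8$ and $K_1$. We also show that minimizers are never bipolar when the bend constant is large, even if $K_2\ge K_1$.

\medskip\noindent
\textbf{Keywords:} Oseen--Frank energy, harmonic maps, tangential anchoring, calibration, symmetry breaking.

\noindent\textbf{MSC2020:} 49K20, 58E20, 35B06, 35B50, 76A15.
\end{abstract}

\section{Introduction}

This article concerns director fields $u:\Omega\to\Sp^2$ on $\Omega:=B_1(0)\subset\mathbb R^3$ which minimize the Oseen--Frank energy
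\begin{equation}\label{def:E}
E(u):=\int_\Omega K_1(\dv u)^2+K_2(u\cdot\curl u)^2+K_3|u\times\curl u|^2\,dx,\qquad K_1,K_2,K_3>0,
\end{equation}
in the class
\[
W^{1,2}_T:=\{u\in W^{1,2}(\Omega;\Sp^2):\ u\cdot\nu=0\text{ on }\partial\Omega\}.
\]
The saddle-splay term is constant on this class. Indeed, integration by parts and the density of smooth $\mathbb R^3$-valued tangent fields give
\begin{equation}\label{eq:null}
\int_\Omega(\dv u)^2-\operatorname{tr}\big((\nabla u)^2\big)=\int_{\partial\Omega}|u|^2=4\pi .
\end{equation}
Hence $E$ is coercive and has minimizers. For $K_1=K_2=K_3=1$ one has $E(u)=\int_\Omega|\nabla u|^2+4\pi$, so minimizers are harmonic maps.

In the harmonic map case, Bronsard, Colinet and Stantejsky \cite{BCS} proved that minimizers have finitely many defects. They obtained axial symmetry under either of two extra conditions, and exactly two defects if the azimuthal component vanishes. They conjectured that these conditions are superfluous, and raised the question of unequal constants. For regularity in general domains see Scheven \cite{Sch} and Tai and Yu \cite{TY}, who also identify the tangent maps at boundary defects. For unequal constants, Williams \cite{W} predicted, using trial fields in bispherical coordinates, that the droplet twists when $K_1>K_2+0.43K_3$.

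The closest rigorous results for unequal constants concern radial anchoring, where the candidate $x/|x|$ is explicit. It is the unique minimizer if $K_2\ge K_1$ (Lin \cite{Lin}, Ou \cite{Ou}) and slightly beyond (Bousquet and Lamy \cite{BL}). It is unstable if $K_2<K_1-K_3/8$ (H\'elein \cite{H}). We borrow Lin's use of the null Lagrangian \eqref{eq:null} and H\'elein's unstable mode. The tangential problem presents three further difficulties.
\begin{enumerate}[label=(\roman*)]
\item The candidate $U$ breaks the symmetry of the problem. We use its rotations as a field of extremals in the sense of Weierstrass, and write any competitor as a rotation of $U$ whose axis varies from point to point.
\item The Weierstrass argument leaves a remainder without a sign. We express it through one scalar function of two variables, whose gradient is controlled by the Weierstrass excess. Minimality is thereby reduced to a differential inequality for $U$.
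\item Since $U$ is not explicit, this inequality has to be deduced from the equation. For equal constants we use maximum principles for the derivatives of $U$. For small $K_3$ we solve a singular perturbation problem around the competitor of \cite[Section 5]{BCS}.
\end{enumerate}

We do not obtain the complete phase diagram. In particular, two questions are left open:
\begin{itemize}
\item Does Theorem \ref{thm:main} hold for all $K_3\le K_1\le K_2$? It would suffice to verify the hypotheses of Proposition \ref{prop:crit} in this range.
\item Is the threshold in Theorem \ref{thm:twist} equal to $K_1-K_3/8$?
\end{itemize}

\subsection{Equivariance}

We use cylindrical coordinates $(\rho,\theta,z)$, and write $\rho=r\sin\varphi$, $z=r\cos\varphi$ on the half-disc $D:=\{\rho>0,\ r<1\}$. A unit field which is equivariant about the $z$-axis and orthogonal to $\ee_\theta$ has the form
\begin{equation}\label{def:U}
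U=\cos\psi\,\ee_z-\sin\psi\,\ee_\rho,\qquad\psi=\psi(\rho,z).
\end{equation}
Such a field has no twist, that is, $U\cdot\curl U=0$.

\begin{definition}[Bipolar fields]
A field $U\in W^{1,2}_T$ of the form \eqref{def:U} is \emph{bipolar} if it is smooth on $\overline\Omega\setminus\{\pm\ee_z\}$, and $\psi$ is odd in $z$, vanishes on the axis and equals $\frac\pi2-\varphi$ on $\partial\Omega$. For $\bp\in\Sp^2$ we put $U^{\bp}(x):=RU(R^{-1}x)$, where $R\in SO(3)$ and $R\ee_z=\bp$.
\end{definition}

A bipolar field has exactly two singular points, the poles $\pm\ee_z$.

\subsection{Main Results}

Throughout, $\kappa:=K_3/K_1$.

\begin{theorem}\label{thm:main}
There is $\varepsilon_0>0$ such that for each $\kappa\in\mathcal I:=(0,\varepsilon_0)\cup(1-\varepsilon_0,1+\varepsilon_0)$ there is a bipolar field $U_\kappa$ with the following property. For every $K_2\ge K_1$, the minimizers of \eqref{def:E} in $W^{1,2}_T$ are exactly the fields $U^{\bp}_\kappa$, $\bp\in\Sp^2$.

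In particular, every minimizer is equivariant, has no azimuthal component, and is smooth up to the boundary except at two antipodal boundary points.
\end{theorem}

The special case $K_1=K_2=K_3$ is the statement conjectured in \cite{BCS}. The next two theorems show that restrictions on both $K_2$ and $K_3$ are necessary.

\begin{theorem}\label{thm:twist}
Fix $K_1,K_3$ with $\kappa\in\mathcal I$. There is a number $K_2^*\in[K_1-K_3/8,\,K_1]$ such that the conclusion of Theorem \ref{thm:main} holds for $K_2>K_2^*$, while for $K_2<K_2^*$ every minimizer satisfies $u\cdot\curl u\not\equiv0$.
\end{theorem}

\begin{theorem}\label{thm:bend}
There is $M>0$ such that if $K_3>M\max\{K_1,K_2\}$, then no minimizer satisfies $u\cdot\ee_\theta\equiv0$, for any choice of axis.
\end{theorem}

\begin{remark}[Sharpness]
By Theorem \ref{thm:twist}, the condition $K_2\ge K_1$ is asymptotically sharp as $\kappa\to0$, and for $\kappa\in\mathcal I$ twist sets in earlier than the criterion of \cite{W} indicates. By Theorem \ref{thm:bend}, the theorem of Lin and Ou, which holds for every $K_3$, has no full analogue for tangential anchoring.
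\end{remark}

\paragraph{Organization of the paper.}
Section \ref{sec:crit} gives a criterion for minimality, valid for every $\kappa$. Section \ref{sec:one} analyses the bipolar solution for $\kappa=1$. Theorem \ref{thm:main} is proved in Section \ref{sec:unequal}, and Theorems \ref{thm:twist} and \ref{thm:bend} in Section \ref{sec:loss}. In Sections \ref{sec:crit}--\ref{sec:unequal} we normalize $K_1=1$.

\section{A Criterion for Minimality}\label{sec:crit}

In this section we reduce the minimality of a bipolar solution to an inequality on $D$.

\subsection{Preliminaries}

Complete $u$ to an orthonormal frame $(u,N,e)$ and consider the one-forms $P:=-N\cdot du$ and $Q:=-e\cdot du$. Up to sign, the splay is $P_N+Q_e$ and the twist is $P_e-Q_N$. The integrand in \eqref{eq:null} is $2(P_NQ_e-P_eQ_N)$. Therefore
\begin{equation}\label{eq:Lin}
\begin{gathered}
E(u)=8\pi+\int_\Omega L[u]+(K_2-1)\int_\Omega(u\cdot\curl u)^2,\\
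L[u]=L(P,Q):=(P_N-Q_e)^2+(P_e+Q_N)^2+\kappa(P_u^2+Q_u^2).
\end{gathered}
\end{equation}

For a bipolar field take $N=\cos\psi\,\ee_\rho+\sin\psi\,\ee_z$ and $e=\ee_\theta$. Subscripts $N,U$ denote directional derivatives of functions, and components of vectors. We set
\begin{gather*}
S:=\frac{\sin\psi}\rho,\qquad C:=\frac{\cos\psi}\rho,\qquad B:=\psi_U,\qquad\sigma:=\psi_N-S,\qquad\beta:=\varphi+\psi,\\
\xi:=x\cdot U=r\cos\beta,\qquad\eta:=x\cdot N=r\sin\beta,\qquad m:=\eta B-\xi\sigma,\qquad I:=\partial_\varphi\beta,\qquad J:=\frac\eta\rho .
\end{gather*}
Then $L[U]=\sigma^2+\kappa B^2$, and the Euler--Lagrange equation for $\psi$ is
\begin{equation}\label{eq:EL}
\rho^{-2}(\rho^2\sigma)_N+\kappa\rho^{-1}(\rho B)_U=\sigma_N+2C\sigma+\kappa(B_U-SB)=0 .
\end{equation}
For $\kappa=1$ the left side is $\Delta\psi-SC$. With $\dv_2$ the planar divergence on $D$, the definitions give
\begin{gather*}
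\partial_\varphi=\xi\partial_N-\eta\partial_U,\qquad\eta C=1+\xi S,\qquad I=\eta C-m,\qquad\dv_2N=B,\qquad S_N=C\sigma,\\
\xi_N=-\eta(S+\sigma),\qquad\eta_N=\eta C+\xi\sigma,\qquad\sigma_U=B_N+B^2-CB+\sigma^2+2S\sigma .
\end{gather*}
The remainder in the Weierstrass argument will carry the coefficient
\begin{equation}\label{def:D}
\cD:=\kappa BI-\partial_\varphi\sigma-2\sigma I\cot\beta
=\eta\sigma_U+\kappa\xi B_U+\kappa B(1-m)+2\xi\sigma m/\eta ,
\end{equation}
where the second expression uses \eqref{eq:EL}. The rules above yield $I_N-\partial_\varphi\sigma=-\eta S^2+\xi C\sigma-2\eta CB+Bm$ and $J_N=J\xi\sigma/\eta$. Hence
\begin{equation}\label{eq:h}
\dv_2(IJN)+J\cD=(\kappa-1)BIJ-h,\qquad h:=J\eta S^2+m^2/\rho .
\end{equation}

We call a vector field $F$ on $D$ \emph{symmetric} if it is equivariant under $z\mapsto-z$, and \emph{admissible} if moreover
\begin{equation}\label{def:adm}
F_N^2+\kappa^{-1}F_U^2\le2IJF_N .
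\end{equation}
This condition describes a filled ellipse which is centred at $IJN$ and contains $0$.

\subsection{Comparison with the Field of Rotations}

\begin{proposition}\label{prop:crit}
Let $\kappa>0$ and let $U$ be a bipolar solution of \eqref{eq:EL}. Assume:
\begin{enumerate}[label=\rm(H\arabic*)]
\item $I>0$ in $\Omega$, the functions $\sigma,B$ are bounded, and $J\lesssim1+|\xi|/(1-r)$.
\item There is an admissible $F\in C^1(D)$, with $|F|\lesssim\rho$ on compact subsets of $\Omega$, such that
\[
\cR:=\dv_2F+J\cD>\max\{0,\ 2(\kappa-1)BIJ-2h\}\quad\text{in }D.
\]
\end{enumerate}
Then $\int_\Omega L[u]\ge\int_\Omega L[U]$ for all $u\in W^{1,2}_T$, with equality only if $u=U^{\bp}$ for some $\bp\in\Sp^2$.
\end{proposition}

\begin{proof}
The field $F^-:=2IJN-F$ is admissible. By \eqref{eq:h} and (H2), $\cR^-:=\dv_2F^-+J\cD<0$.

\medskip\noindent\textit{Step 1: The moving axis.}
For $x\in\Omega\setminus\{0\}$, the map $\bp\mapsto U^{\bp}(x)$ keeps the azimuth about $x$ and changes the polar angle from $\varphi$ to $\beta(r,\varphi)$. Since $I>0$, it is a diffeomorphism of $\Sp^2$. For $x=0$ it is the identity. Thus $u(x)=U^{\bp(x)}(x)$ with $\bp\in W^{1,2}_{\rm loc}(\Omega;\Sp^2)$.

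Let $\phi(x)$ be the angle between $x$ and $\bp(x)$. In integrals over $\Omega$ involving $u$, functions of $(r,\varphi)$ are evaluated at $(|x|,\phi(x))$. Outside $\Omega':=\{0<\phi<\pi\}$ we have $u=\pm\ee_r$, so $L[u]=0$ almost everywhere there. On $\Omega'$ define a unit vector $\bt\perp\ee_r$ and a frame by
\[
u=\cos\beta\,\ee_r-\sin\beta\,\bt,\qquad N=\sin\beta\,\ee_r+\cos\beta\,\bt,\qquad e=\ee_r\times\bt .
\]
We identify a vector $X_r\ee_r+X_\varphi\ee_\varphi$ on $D$ with $X_r\ee_r+X_\varphi\bt$. Put $\varpi_1:=\bt\cdot d\ee_r$, $\varpi_2:=e\cdot d\ee_r$ and $\varpi_3:=e\cdot d\bt$. Then $P=d\beta-\varpi_1$ and $Q=\sin\beta\,\varpi_3-\cos\beta\,\varpi_2$. Subtracting the values of $P,Q$ for $U^{\bp}$, with $\bp$ frozen, leaves
\[
\hat P=I(d\phi-\varpi_1),\qquad\hat Q=\sin\beta\,(\varpi_3-\cot\phi\,\varpi_2).
\]
Expanding the squares,
\[
L[u]=L(\hat P,\hat Q)+L^{\rm lin}[u],\qquad L^{\rm lin}[u]:=2\sigma(P_N-Q_e)+2\kappa BP_u-\sigma^2-\kappa B^2 .
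\]
Let $\mathcal M(X):=\hat P(X)\hat Q_e-\hat P_e\hat Q(X)$ and $|P|_\kappa^2:=P_N^2+P_e^2+\kappa P_u^2$. For admissible $X$, the Cauchy--Schwarz inequality gives $2\mathcal M(N-X/(IJ))\le|\hat P|^2_\kappa+|\hat Q|^2_\kappa$. Consequently
\begin{equation}\label{eq:pointwise}
L(\hat P,\hat Q)=|\hat P|_\kappa^2+|\hat Q|_\kappa^2-2\mathcal M(N)\ge-\frac{2\mathcal M(X)}{IJ}.
\end{equation}

\noindent\textit{Step 2: The minors form a gradient.}
For a function $g$ on $\Omega'$, define a measure $[g]$ on $(0,1)\times(0,\pi)$ by $\langle[g],f\rangle:=\int f(|x|,\phi)\,g\,|x|^{-2}dx$. We identify $g$ with the form $g\,dr\wedge\varpi_1\wedge\varpi_2$. Let $\nabla'$ and $\dv'$ act in the angular variable on the unit sphere, and set
\[
\mu(r,\varphi):=\mathcal H^2\{x'\in\Sp^2:\phi(rx')<\varphi\},\qquad\Phi:=[\bt\cdot\nabla'\phi].
\]
By the coarea formula $\Phi$ is a function, integrable on $(r_1,r_2)\times(0,\pi)$ for $0<r_1<r_2<1$. The chain rule and the divergence theorem on spheres give
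\begin{equation}\label{eq:push}
[1]=\mu_\varphi,\qquad[\partial_r\phi]=-\mu_r,\qquad[\dv'\bt]=\Phi_\varphi .
\end{equation}

Let $f$ be a test function. The forms $f\,d\phi\wedge\varpi_2$ and $f\,dr\wedge\varpi_3$ are pulled back from smooth compactly supported forms on $\Omega\times\Sp^2$, and contain at most one factor $du$. Their differentials are at most quadratic in $\nabla u$, so they integrate to zero, as one sees by mollifying $u$. Using $d\varpi_2=\varpi_1\wedge\varpi_3$ and $d\varpi_3=-\varpi_1\wedge\varpi_2$, we obtain
\[
[d\phi\wedge\varpi_1\wedge\varpi_3]=-\Phi_r,\qquad[dr\wedge d\phi\wedge\varpi_3]=2\pi-\mu+d_0(r)
\]
for some distribution $d_0$ independent of $\varphi$. Hence the function
\[
\delta_0:=2\pi-(2\pi-\mu)\cos\varphi-\Phi\sin\varphi
\]
satisfies
\begin{align*}
\partial_r\delta_0&=\sin\varphi\,[d\phi\wedge\varpi_1\wedge(\varpi_3-\cot\phi\,\varpi_2)],\\
\partial_\varphi\delta_0&=\sin\varphi\,[dr\wedge(d\phi-\varpi_1)\wedge(\varpi_3-\cot\phi\,\varpi_2)]-d_0\sin\varphi .
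\end{align*}
The forms in brackets are $r\mathcal M(\ee_r)/(I\sin\beta)$ and $r^2\mathcal M(\bt)/(I\sin\beta)$. If $X$ is symmetric, then $X_\varphi$ is odd in $z$ and annihilates $d_0\sin\varphi$. So the part $\delta$ of $\delta_0$ which is even in $z$ lies in $BV_{\rm loc}(D)$, and
\begin{equation}\label{eq:minors}
\int_{\Omega'}\frac{\mathcal M(X)}{IJ}\,dx=\int_DX\cdot\nabla\delta
\end{equation}
for all bounded, compactly supported, symmetric Borel fields $X$. Here $D$ carries the area measure $r\,dr\,d\varphi$.

\medskip\noindent\textit{Step 3: The linear part.}
We have $r^2L^{\rm lin}[u]=A_0+A_1\partial_r\phi+A_2\,\bt\cdot\nabla'\phi+A_3\dv'\bt$, where the $A_i$ are functions of $(r,\varphi)$ and
\[
A_1=2r^2I(\sigma\sin\beta+\kappa B\cos\beta),\qquad A_2=2rI(\sigma\cos\beta-\kappa B\sin\beta),\qquad A_3=-2r\sigma\sin\beta .
\]
The functions $\hat\mu:=\mu-2\pi(1-\cos\varphi)$ and $\hat\Phi:=\Phi-2\pi\sin\varphi$ vanish when $u=U$, and $\delta_0=\hat\mu\cos\varphi-\hat\Phi\sin\varphi$. For $f\in C_c^\infty(D)$, \eqref{eq:push} gives
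\begin{equation}\label{eq:linear}
\int_\Omega fL^{\rm lin}[u]-\int_\Omega fL[U]=\iint\big((fA_1)_r-(fA_0)_\varphi\big)\hat\mu+\big(fA_2-(fA_3)_\varphi\big)\hat\Phi\ dr\,d\varphi .
\end{equation}
By \eqref{def:D}, $A_2-\partial_\varphi A_3=-2rJ\cD\sin\varphi$.

To find the other coefficient, apply \eqref{eq:linear} to the field with angle $\psi+\varepsilon g$, where $g\in C^\infty_c(D)$ and $f=1$ near the support of $g$. The left side is $O(\varepsilon^2)$ by \eqref{eq:EL}, while $(\hat\mu,\hat\Phi)=-2\pi\varepsilon gI^{-1}(\sin\varphi,\cos\varphi)+O(\varepsilon^2)$. It follows that $\partial_rA_1-\partial_\varphi A_0=2rJ\cD\cos\varphi$. Thus, for even $f$, the right side of \eqref{eq:linear} equals $2\int_DfJ\cD\,\delta$ plus terms containing $\nabla f$.

\medskip\noindent\textit{Step 4: The inequality.}
By the chain rule in $BV$, $\nabla\delta_+=\varsigma\nabla\delta$ for an even Borel function $0\le\varsigma\le1$. Let $f=f_1(r)f_2(\varphi)\in C_c^\infty(D)$ be even, with $0\le f\le1$. Then $X=f(\varsigma F+(1-\varsigma)F^-)$ is admissible. Combining \eqref{eq:pointwise}, \eqref{eq:minors} and \eqref{eq:linear}, and integrating by parts,
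\begin{equation}\label{eq:key}
\int_\Omega fL[u]-\int_\Omega fL[U]\ge2\int_Df(\delta_+\cR-\delta_-\cR^-)-\mathrm{Err},
\end{equation}
where
\[
\mathrm{Err}:=\iint|f_rA_1\hat\mu|+|f_\varphi|\big(|A_0\hat\mu|+|A_3\hat\Phi|\big)\,dr\,d\varphi+2\int_D\delta_+|F\cdot\nabla f|+\delta_-|F^-\cdot\nabla f| .
\]

We first let $f_2\to1$. On the support of $f_1$ the quantities $A_0,A_3,F$ are $O(\sin\varphi)$, the field $F^-$ is bounded, and $\delta_0\ge-|\Phi|\sin\varphi$. The terms containing $f_2'$ therefore vanish in the limit if we use logarithmic cut-offs, for which $\sup|f_2'|\sin\varphi\to0$.

Since $|A_1|\lesssim r^2I$ and $|F|+|F^-|\lesssim IJ$, the other terms are bounded by a multiple of
\[
\int_0^1|f_1'|\,rZ(r)\,dr,\qquad Z(r):=\int_0^\pi\big(|\hat\mu|+J|\delta_0|\big)\,d\beta,
\]
where $d\beta=I\,d\varphi$. We claim that, with $u_r:=u\cdot\ee_r$ evaluated on the sphere of radius $r$,
\begin{equation}\label{eq:Z}
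Z(r)\lesssim\int_0^\pi\sin\varphi\,d\beta+\int_{\Sp^2}\frac{u_r^2}{1-r}+|u_r|(1+|\nabla'u|).
\end{equation}
For $\beta<\frac\pi2$ the integrand of $Z$ is at most a multiple of $\sin\varphi+(1+J)\mu+|\Phi|$. The term with $\mu$ is estimated by Fubini's theorem and (H1). The coarea formula gives $\int_0^{\pi/4}|\Phi|\,d\beta\le\int_{\{\beta<\pi/4\}}|\nabla'\beta|$. By \eqref{eq:push}, the value of $|\Phi|$ at $\beta'\in(\frac\pi4,\frac\pi2)$ is at most its mean over $(\frac\pi8,\frac\pi4)$ plus $\int_{\{\pi/8<\beta\le\beta'\}}|\dv'\bt|$, and we integrate this in $\beta'$. The range $\beta>\frac\pi2$ is treated in the same way, with $4\pi-\mu$ in place of $\mu$. This proves \eqref{eq:Z}.

Choose $f_1$ with $|f_1'|\lesssim1/\varepsilon$ and $f_1'$ supported in $[\varepsilon,2\varepsilon]\cup[1-2\varepsilon,1-\varepsilon]$. The first interval contributes $O(\varepsilon^{1/2})$. As $r\to1$ we have $\sin\varphi\to0$ for each fixed $\beta\ne\frac\pi2$. Moreover $x\cdot u\in W_0^{1,2}(\Omega)$, so $u_r/(1-r)\in L^2(\Omega)$ by Hardy's inequality. Hence the second interval contributes $o(1)$. In the limit, \eqref{eq:key} becomes
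\[
\int_\Omega L[u]-\int_\Omega L[U]\ge2\int_D\delta_+\cR-\delta_-\cR^-\ge0 .
\]

\noindent\textit{Step 5: The case of equality.}
If equality holds, then $\delta=0$. By \eqref{eq:minors} with $X=fIJN$, we have $\int f\mathcal M(N)=0$. By Steps 3 and 4, the left side of \eqref{eq:linear} tends to zero. The identity in \eqref{eq:pointwise} then gives $\hat P=\hat Q=0$, that is, $\nabla\bp=0$ almost everywhere in $\Omega'$.

For $\varphi<\frac\pi2$, the equation $\delta=0$ also implies
\[
\mu(r,\varphi)+4\pi-\mu(r,\pi-\varphi)\le\tan\varphi\,\big(|\Phi(r,\varphi)|+|\Phi(r,\pi-\varphi)|\big).
\]
Since $\Phi(r,\cdot)$ is integrable, letting $\varphi\to0$ along a suitable sequence shows that $\Omega\setminus\Omega'$ is a null set. Thus $\bp$ is constant.
\end{proof}

\section{The Bipolar Solution}\label{sec:one}

In this section we introduce an unknown which stays bounded at the poles. We then construct the solution for $\kappa=1$ and prove the inequalities needed for Proposition \ref{prop:crit}.

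\subsection{Bispherical Coordinates}

Write $z+i\rho=\tanh(\zeta/2)$, where $\zeta=s+i\alpha$, $s\in\mathbb R$ and $0\le\alpha\le\frac\pi2$. Put
\[
c:=\cos\alpha,\qquad\Lambda:=\cosh s+c,\qquad a+ib:=\sinh\zeta,\qquad\ell:=c\cosh s,\qquad k:=\cot\alpha+\rho .
\]
Then $z=\sinh s/\Lambda$, $\rho=\sin\alpha/\Lambda$, the metric of $D$ is $|d\zeta|^2/\Lambda^2$, and $\partial\Omega=\{c=0\}$. The unit field $u_0:=\ee_s$ is the competitor of \cite{BCS}. Its angle $\psi_0=2\arg\cosh(\zeta/2)$ satisfies
\[
e^{i\psi_0}=(k+iz)\sin\alpha,\qquad\partial_s\psi_0=\rho,\qquad\partial_\alpha\psi_0=z .
\]

We look for $U$ in the form
\begin{equation}\label{def:w}
U=\frac{\ee_z-\omega x}{|\ee_z-\omega x|},\qquad\omega=\tanh\vartheta,\qquad\vartheta=s-w,
\end{equation}
so that $w=0$ corresponds to $u_0$. A tilde indicates that $s$ is replaced by $\tilde s:=s-2w$. Set
\[
p:=\vartheta_s,\quad y:=\vartheta_\alpha,\quad\chi:=\psi_0-\psi,\quad T:=\tan\chi,\quad\tau:=\frac{\sinh w}{\cosh w-z\sinh w},\quad\Gamma:=\frac\Lambda{\tilde\Lambda},
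\]
and $v+in:=e^{-i\chi}(p+iy)$. From $1-\omega\tanh\frac\zeta2=\overline{\cosh(\tilde\zeta/2)}/(\cosh\vartheta\cosh\frac\zeta2)$ one finds
\begin{equation}\label{eq:dict}
\begin{gathered}
\psi=\tfrac12(\psi_0+\tilde\psi_0),\qquad Je^{i\chi}=\cosh\vartheta\,\frac{\cosh(\zeta/2)}{\cosh(\tilde\zeta/2)},\qquad T=\rho\tau,\qquad\Gamma=1+\tau(z+\tilde z),\\
\xi+i\eta=\Lambda^{-1}e^{-i\chi}(a+ib),\qquad C+iS=\Lambda e^{-i\chi}(k+iz),\qquad\tilde k+i\tilde z=e^{-2i\chi}(k+iz),\\
B+i\sigma=\Gamma\sin\alpha\,(v+in),\qquad J^2=\Gamma+S^2,\qquad S=\frac{2\xi}{1-r^2}-\frac{\sqrt\Gamma\sinh w}c .
\end{gathered}
\end{equation}
In particular $m=\tilde\rho(bp-ay)$, and
\begin{equation}\label{eq:I}
I=W+\tilde\rho(bw_s+ay),\qquad\tilde\Lambda W:=c\cosh^2\vartheta-\sinh\vartheta\sinh w+c^2\cosh s .
\end{equation}
With $\partial_1:=\cos\chi\,\partial_s+\sin\chi\,\partial_\alpha$ and $\partial_2:=\cos\chi\,\partial_\alpha-\sin\chi\,\partial_s$, equation \eqref{eq:EL} divided by $\Lambda^2\tilde\rho$ reads
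\begin{equation}\label{eq:wk}
\partial_2n+n\,\partial_2\log\frac{\sin^3\alpha}{\Lambda\tilde\Lambda}+\kappa\Big(\partial_1v+v\,\partial_1\log\frac{\sin^2\alpha}{\tilde\Lambda}\Big)=0 .
\end{equation}

We regard $\alpha$ as the polar angle on the closed hemisphere $\Sp^4_+$. We put $\cC:=\mathbb R\times\Sp^4_+$, $\Delta':=\partial_\alpha^2+3\cot\alpha\,\partial_\alpha$ and $\Delta_\cC:=\partial_s^2+\Delta'$. Since $\sin\chi/\sin\alpha$ is smooth, \eqref{eq:wk} is a quasilinear elliptic equation for $w$ on $\cC$, with no singularity on the axis. It depends on $s$ smoothly through $(\tanh s,\sech s)$. For $\kappa=1$ it is, after a change of sign,
\begin{equation}\label{eq:w1}
\Delta_\cC w+(\rho+2\tilde\rho)w_\alpha-(z+2\tilde z)w_s+2\tilde z(w_s^2+w_\alpha^2)+z=0 .
\end{equation}

Let $\cX$ be the space of functions of $(s,\alpha)$ which are odd in $s$, vanish for $c=0$, and have finite $C^{2,1/2}(\cC)$ norm. A solution $w\in\cX$ of \eqref{eq:wk} is smooth with bounded derivatives, and defines a bipolar field. By \eqref{eq:dict}, this field satisfies (H1) as soon as $I>0$. By \eqref{eq:I},
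\begin{equation}\label{eq:Iell}
\frac I\ell=\frac{\cosh^2\vartheta-c^{-1}\sinh\vartheta\sinh w+\ell}{\tilde\Lambda\cosh s}+\tilde\rho\sin\alpha\Big(\frac{w_s}c+w_c\tanh s\Big).
\end{equation}
This function tends to $1$ as $|s|\to\infty$, equals $1$ if $w=0$, and depends continuously on $w\in\cX$ in the uniform norm.

\begin{lemma}[Behaviour at the poles]\label{lem:asy}
Let $\kappa$ be close to $1$, and define $\gamma\in(0,1)$ by $\kappa(\gamma+1)(\gamma+2)=4$. Let $G_\kappa(c)$ be the regular solution of $\Delta'G_\kappa+2\kappa G_\kappa=0$ with $G_\kappa(0)=1$. Then $G_\kappa'>0$ on $[0,1]$. If $w\in\cX$ solves \eqref{eq:wk}, then as $s\to\infty$,
\begin{align}
e^{2w}&=G_\kappa(c)-Ae^{-\gamma s}c+O(e^{-s})\quad\text{in }C^2,\label{eq:asy}\\
\cD/\sin\alpha&=\tfrac12A\gamma\Lambda e^{-\gamma s}\big(\sin^2\alpha+\kappa(2+\gamma)c^2\big)+O(1).\label{eq:asyD}
\end{align}
The errors are locally uniform in $(\kappa,w)$, and the constant $A$ depends continuously on $(\kappa,w)$.
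\end{lemma}

\begin{proof}
The function $G=e^{2w}$ satisfies $\kappa(G_{ss}-3G_s+2G)+\Delta'G=O(e^{-s})$ in $C^{0,1/2}$. On functions of $\alpha$, the Dirichlet eigenvalues of $-\Delta'$ are $4,18,\dots$, and the first eigenfunction is $c$. Since $2\kappa<4$, we have $G_\kappa>0$, and integrating its equation gives $G'_\kappa>0$.

The first mode has the homogeneous solutions $e^{-\gamma s}$ and $e^{(3+\gamma)s}$. In the other modes, bounded homogeneous solutions decay faster than $e^{-2s}$. Separation of variables and Schauder estimates give \eqref{eq:asy} with a uniform error, which implies the continuity of $A$.

Up to errors $O(e^{-s})$ we have $B/\sin\alpha=G-\frac12G_s$, $\sigma/\sin^2\alpha=\frac12G_c$, $\eta/\sin\alpha=1$ and $\xi=c$. Also $\partial_U=\cos\chi\,(\Lambda\partial_s+\tau\sin\alpha\,\partial_\alpha)$. The second expression in \eqref{def:D} now gives \eqref{eq:asyD}.
\end{proof}

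\subsection{Existence and Monotonicity}

For the rest of Section \ref{sec:one}, $\kappa=1$.

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:w1} has a solution $w\in\cX$ such that, for $s\ge0$,
\begin{equation}\label{eq:bounds}
0\le\sinh w\le c\sinh\vartheta,\qquad e^{2w}\le3,\qquad0\le\tilde z\le z,\qquad0\le\tau\le\min\{1,\tfrac54c,a\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider $\Delta\psi=SC$ on $D\cap\{z>0\}$. By \eqref{eq:w1}, $\psi_0$ is a supersolution. We use two subsolutions.

The first corresponds to $\omega=z$, for which $\Delta\psi-SC=2\rho zJ^4(3-2z^2-r^2)\ge0$. The second corresponds to $e^{2w}=\bar G:=1+\frac52c-c^2+\frac12c^3$. Since $\bar G$ increases with $c$, the left side of \eqref{eq:w1} is then at most
\[
\frac{\Delta'\bar G+2\bar G}{2\bar G}=-\frac{c(1-2c)^2}{\bar G}\le0 .
\]

The maximum $\underline\psi$ of the two subsolutions satisfies $0\le\underline\psi\le\psi_0$, and $\underline\psi=\psi_0$ on the boundary of the quarter-disc. A minimizer of $\iint(|\nabla\psi|^2+S^2)\rho\,d\rho\,dz$ subject to $\underline\psi\le\psi\le\psi_0$ solves the equation, by the variational form of Perron's method \cite[Section I.2]{St}. We extend it oddly in $z$.

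The resulting $U$ is weakly harmonic and continuous away from the poles, hence smooth there. So $\omega=S/(\cos\psi+zS)$ is smooth, and $w$ is a bounded smooth solution of \eqref{eq:w1} on $\cC$. The local estimates for scalar equations with quadratic growth in the gradient \cite[Chapter 4]{LU} show that $w\in\cX$.

The barriers give $w\ge0$, $e^{2w}\le\bar G\le\min\{3,1+\frac52c\}$ and $\omega\ge z$. The last inequality is equivalent to $\sinh w\le c\sinh\vartheta$, and to $\tanh w\le a/(1+\ell)$. It implies $\tilde s\ge0$ and $\tau\le a$. Finally, $\tau\le\frac12(e^{2w}-1)$.
\end{proof}

On the upper hemisphere $B=1$, and \eqref{eq:bounds} gives
\begin{equation}\label{eq:bdry}
0\le\sigma=w_c\le\sinh s=S=z/\rho .
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:mono}
This solution has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item The function $j:=(\ee_z-x)\cdot\nabla\psi$ satisfies $\inf_\cC j/\tilde\rho>0$.
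\item With $t:=\tan\psi_0$, we have $0\le p\le1$ and $-t(1-p)\le y\le tp$ for $s\ge0$.
\item $\cD>0$ on $\{c=0\}$, and $A>0$ in \eqref{eq:asy}.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: Proof of \textup{(a)} and of $B\ge0$.}
By translation and scale invariance, $(\Delta-\rho^{-2}\cos2\psi)j=0$. This operator obeys the maximum principle, since it maps $\cos\psi>0$ to $-(|\nabla\psi|^2+C^2)\cos\psi$.

We have $j=0$ on the axis. On $\partial\Omega$, $j=\rho-(1-z)(S+\sigma)>0$ by \eqref{eq:bdry} and oddness. Moreover $j=(1+e^{-s}c)\psi_s-e^{-s}\sin\alpha\,\psi_\alpha$. So \eqref{eq:dict} and \eqref{eq:asy} show that $j/\tilde\rho$ tends to $\frac12$ as $s\to\infty$, and to $+\infty$ as $s\to-\infty$. Hence $j\ge0$. The function $j/\tilde\rho$ solves the linearization of \eqref{eq:w1} on $\cC$, and the strong maximum principle gives (a).

By reflection, also $(\ee_z+x)\cdot\nabla\psi\ge0$. Since $|\omega|<1$, the vector $U$ is a positive combination of $\ee_z\pm x$. Thus $B\ge0$.

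\medskip\noindent\textit{Step 2: $\vartheta_\rho\le0$ for $z\ge0$.}
The bounded function $f:=S\cos\psi-\psi_\rho=B\sin\psi-\sigma\cos\psi=-\tilde\rho\,\vartheta_\rho$ satisfies
\[
\rho^2\Delta f=(1+3\cos2\psi)f-4\rho\sin\psi\cos\psi\,(|\nabla\psi|^2-S^2)\le(4+2\sin^2\psi)f .
\]
Here we used $|\nabla\psi|^2-S^2\ge2S\sigma$ and $\sigma\cos\psi\ge-f$. So $f$ is superharmonic where it is negative. It vanishes on the axis and on the equatorial plane, and is nonnegative on the hemisphere by \eqref{eq:bdry}. The pole has zero capacity, and therefore $f\ge0$.

\medskip\noindent\textit{Step 3: $w_\rho\le0$ for $z\ge0$.}
Now let $f:=w_\rho=\Lambda(w_\alpha\cos\psi_0-w_s\sin\psi_0)$. Then $f\le0$ on the boundary of the quarter-disc. The same holds for large $s$, since there $w_c$ is bounded below by a positive constant, $w_s=o(1)c$ and $\cos\psi_0\ge c$. Suppose that $f$ has a positive interior maximum.

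Regard $\tilde z$ and $\Pi:=-\log\Gamma=\log|\cosh w\,\ee_z-\sinh w\,x|^2$ as functions of $(x,w)$, so that $\Pi_w=-2\tilde z$. With $\Delta_5:=\partial_\rho^2+3\rho^{-1}\partial_\rho+\partial_z^2$ and Euclidean gradients, \eqref{eq:w1} becomes
\[
\Delta_5w-2\nabla_x\Pi\cdot\nabla w+2\tilde z|\nabla w|^2+z\Lambda^2=0 .
\]
Differentiating in $\rho$, we find at the maximum
\[
0\le f\Big(-\frac3{\rho^2}-2\Pi_{\rho\rho}+4\nabla_x\tilde z\cdot\nabla w+2\tilde z_w|\nabla w|^2\Big)+\Big(2\tilde z_\rho|\nabla w|^2-2\Pi_{\rho z}w_z+z\,\partial_\rho\Lambda^2\Big).
\]
We have $|\nabla_x\tilde z|=\Lambda/\tilde\Lambda$, $\tilde z_w\le-2/\tilde\Lambda^2$ and $\Pi_{\rho\rho}=2\tau^2\cos^2\chi\cos2\chi\ge0$. So the first bracket is at most $-3\rho^{-2}+\Lambda^2<0$.

Next, $\Pi_{\rho z}=-2\tilde z_\rho\sinh^2w=4\rho\tau^3\cos^4\chi$ and $\sinh^2w\le\frac13$. Completing the square, the second bracket is at most
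\[
\Pi_{\rho z}\sinh^2w-2\rho\Lambda^2\sinh s\cosh s\le\tfrac43\rho\tau-2\rho a\le0 .
\]
This is a contradiction. Steps 2 and 3 say that $-t(1-p)\le y\le tp$. Together with $p+Ty\ge0$, which is $B\ge0$, they give $p\ge0$.

\medskip\noindent\textit{Step 4: $p\le1$.}
Differentiating \eqref{eq:w1} in $s$ gives, with a bounded drift $\mathbf b$,
\[
\Delta_\cC p+\mathbf b\cdot\nabla p=\frac{1+\ell}{\Lambda^2}\,p+2\,\frac{1+\tilde\ell}{\tilde\Lambda^2}(2p-1)(p^2-p+y^2)+\big(\rho z+2\tilde\rho\tilde z(2p-1)\big)y .
\]
The function $p$ is even in $s$, equals $1$ on $\partial\cC$, and tends to $1$ at infinity. Where $s\ge0$ and $p\ge1$, Step 3 gives $y\ge0$, so the right side is positive. Hence $p\le1$, which proves (b). The right side is also positive near $\partial\cC$, so Hopf's lemma gives $w_{sc}>0$ there. By \eqref{def:D}, $\cD=\sigma_U=w_{sc}\cosh s>0$ on $\partial\cC$.

\medskip\noindent\textit{Step 5: $A>0$.}
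By \eqref{eq:w1}, the function $G=e^{2w}$ satisfies
\[
G_{ss}-3G_s+2G+\Delta'G=2G\big((1-z)p+(\rho+2\tilde\rho)y+2(1-\tilde z)(y^2-pw_s)\big).
\]
This is positive for large $s$, since there $y\ge0$, $w_s\to0$ and $1-\tilde z\lesssim1-z$. The function $g(s):=\int_{\Sp^4_+}(G_1-G)c$ is nonnegative because $w_s\ge0$. For large $s$ it satisfies $(\partial_s-3-\gamma)(\partial_s+\gamma)g<0$. Since $g'+\gamma g$ is bounded, it must be positive. So $e^{\gamma s}g$ is eventually strictly increasing, and its limit is positive.
\end{proof}

\subsection{The Differential Inequality}

\begin{proposition}\label{prop:flux}
For the solution of Lemma \ref{lem:exist} we have $\inf I/\ell>0$. The field $F_1:=J\tilde\rho\,w_s(aU+bN)$ is admissible, and
\[
\cR_1:=\dv_2F_1+J\cD\ge\tfrac15\,c\,J\tilde\rho\cos\chi .
\]
\end{proposition}

\begin{proof}
The field $F_1$ is symmetric, so let $s\ge0$. Put $q:=\rho b$, $\lambda:=c/\cosh s$ and $\iota:=Ta/b=\tau z\lambda$. We will use
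\begin{equation}\label{eq:elem}
bk=\ell+q,\qquad\ell-az=1-q=\frac{c(1+\ell)}\Lambda,\qquad bz+a\rho=\sin\alpha\sinh s,\qquad\frac{at}b=\frac{\ell\tanh^2s}{1+\ell}.
\end{equation}

\noindent\textit{Step 1: Admissibility.}
By \eqref{eq:I}, \eqref{eq:bounds} and Lemma \ref{lem:mono}(b),
\[
I\ge W+\frac{\tilde\rho bw_s}{1+\ell},\qquad\tilde\Lambda W\ge c+c^2\cosh s .
\]
Together with \eqref{eq:Iell}, this gives $\inf I/\ell>0$. Condition \eqref{def:adm} follows from $\tilde\rho w_s(a^2+b^2)\le2bI$. Since $0\le w_s\le1$, it suffices to show that
\[
\frac{2\tilde\Lambda W}{\cosh s}\ge c^2+\Big(\frac{\ell-1}{\ell+1}\Big)_+ .
\]
For $\ell\le1$ this is clear. For $\ell>1$ we use $2\sinh\vartheta\sinh w=\cosh s-\cosh\tilde s$. Since $e^{2w}\le3$, we have $\cosh\tilde s\ge\frac13\cosh s$ and $\cosh^2\vartheta\ge\frac13\cosh^2s$. So the left side is at least $2c^2+\frac23(\ell-1)$, which is enough.

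\medskip\noindent\textit{Step 2: Computation of $\cR_1$.}
Write vectors as complex numbers in the frame $(\ee_s,\ee_\alpha)$, and put $Y:=p+iy$ and $\partial:=\partial_s-i\partial_\alpha$. Then $\dv_2V=\Lambda^2\operatorname{Re}\partial(V/\Lambda)$. By \eqref{eq:h} and \eqref{eq:I},
\[
\cR_1=\dv_2(F_1-IJN)-h,\qquad F_1-IJN=Je^{i\chi}\big(\tilde\rho(\sinh\zeta-aY)-i\eta C\big).
\]
From \eqref{eq:dict} and \eqref{eq:w1},
\begin{gather*}
\partial\log(Je^{i\chi}/\Lambda)=\tilde\rho(\xi/\eta-i)\bar Y,\qquad\partial\log\tilde\rho=\tilde z-i\tilde k-2\tilde z\bar Y,\qquad\partial a=\cosh\zeta,\\
\partial(\eta C)=\Lambda^{-1}e^{-i\chi}\eta S(C+iS)+\tilde\rho(\xi C-\eta S)\bar Y,\qquad
\partial Y=2\tilde z|Y|^2+(z-2\tilde z)p-(k+2\tilde k)y .
\end{gather*}
The first term of $\partial(\eta C)$ cancels the term $J\eta S^2$ of $h$. With $g:=\tilde\rho/(b-Ta)$, we obtain $\cR_1=J\Lambda\tilde\rho\cos\chi\,H(p,y)$, where
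\begin{align*}
H=\operatorname{Re}\Big\{(1+iT)\Big[&(\sinh\zeta-aY)\big(\tilde z-i\tilde k+(\tilde\rho\xi/\eta-i\tilde\rho-2\tilde z)\bar Y\big)+(2-Y)\cosh\zeta\\
&-a\,\partial Y-\big(\eta C+i(2\xi C-\eta S)\big)\bar Y\Big]\Big\}-g(1+T^2)(bp-ay)^2 .
\end{align*}
This is a quadratic polynomial in $(p,y)$. Its quadratic part is
\[
-g\big[a(a-aT^2+2Tb)(p^2+y^2)+(1+T^2)(bp-ay)^2\big].
\]
Substituting \eqref{eq:dict} and \eqref{eq:elem}, the remaining coefficients are determined by
\begin{align*}
H(0,0)&=3\ell+q+z(a-\tau)-2\iota q,\\
H(1,0)&=1-q+3\tau zc^2-2gT^2(a^2+b^2),\\
\partial_yH(0,0)&=T(1-q-3a\tilde z)+g(ab+Ta^2+2Tb^2).
\end{align*}

\noindent\textit{Step 3: The four vertices.}
Since $0\le T\le1$, the polynomial $H$ is concave. It therefore suffices to prove $H\ge c/(5\Lambda)$ at the vertices of the parallelogram in Lemma \ref{lem:mono}(b). We use \eqref{eq:bounds} throughout. It gives $\iota\le c^2$ and $\iota\le\lambda/(1+\lambda)\le\frac12$.

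At the first vertex, $H(0,0)\ge3\ell$.

Next, $g(a^2+b^2)\le g\cosh^2s\le\Gamma$. Since $\tilde\Lambda\ge1+c$,
\[
H(1,0)\ge\frac c\Lambda-\frac{2\tau^2\sin^2\alpha}{\Lambda\tilde\Lambda}\ge\frac c\Lambda\Big(1-\frac{25}8c(1-c)\Big)\ge\frac c{5\Lambda}.
\]

Since $at\le b$ and $gb\ge\tilde\rho$,
\[
H(1,t)-H(1,0)\ge t(gab-3Ta\tilde z)\ge ta\rho(\Gamma-3\tau\tilde z)\ge ta\rho(1-\tau\tilde z)\ge0 .
\]

For the last vertex, note that $\Gamma\le1+\frac52c\tanh s\le1+\ell+\lambda$. Hence
\[
tgb=\frac{\Gamma\sin^2\alpha\,\tanh s}{(1+\ell)(1+\lambda)(1-\iota)}\le\tanh s .
\]
Also $tT(1-q)=\iota q$ and $Tb=\tau q$. Therefore
\[
H(0,-t)\ge3\ell+q+z(a-\tau)-3\iota q-\tanh s\Big(a(1+\iota)+2\tau q+\frac{2at}b(a+\tau q)\Big).
\]
Now $\tau\le c\min\{\sinh s,\frac54\}\le\frac53c\tanh s$, so $\tau q\le\frac23\tanh s$. It follows that $a+\tau q\le(1+\ell)\tanh s$ and $3\iota q\le2\lambda\tanh^2s$. Furthermore,
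\[
(a\iota+2\tau q)\tanh s\le\tau z(c^2+2\sin^2\alpha)\le\tau z+q .
\]
Using $\ell(3-\tanh^2s-2\tanh^4s)=\lambda(3+2\tanh^2s)$, we conclude that
\[
H(0,-t)\ge3\lambda+z(a-2\tau)\ge3\lambda-\lambda\sinh s\,\big(\tfrac52-\sinh s\big)_+\ge\lambda .\qedhere
\]
\end{proof}

\section{Unequal Elastic Constants}\label{sec:unequal}

In this section we construct solutions satisfying (H1) and (H2) on both components of $\mathcal I$. We use the following linear fact.

\begin{lemma}\label{lem:inv}
Let $\mathcal L$ be $\Delta_\cC$ plus lower order terms with coefficients bounded in $C^{0,1/2}(\cC)$. Suppose that $\mathcal L\Theta\le0$ for some $\Theta\in C^{2,1/2}(\cC)$ with $\inf\Theta>0$. Then the Dirichlet problem for $\mathcal L$ defines an isomorphism $C^{2,1/2}(\cC)\to C^{0,1/2}(\cC)$. The norm of the inverse depends only on these bounds.
\end{lemma}

\begin{proof}
After dividing by $\Theta$, the coefficient of order zero is nonpositive. Let $x_1$ be a stereographic coordinate on $\Sp^4_+$. For large $M_1$ and then large $M_2$, the function $M_2-e^{M_1x_1}$ is a bounded positive strict supersolution. Exhaustion and Schauder estimates give existence and the bound. Multiplying this supersolution by $\cosh(\varepsilon s)$, with $\varepsilon$ small, gives uniqueness among bounded functions.
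\end{proof}

\subsection{Nearly Equal Splay and Bend}

\begin{proposition}\label{prop:near}
For $\kappa$ close to $1$, equation \eqref{eq:wk} has a solution in $\cX$ satisfying \textup{(H1)} and \textup{(H2)}.
\end{proposition}

\begin{proof}
Let $\Theta_+:=j/\tilde\rho$ be as in Lemma \ref{lem:mono}, and let $\Theta_-$ be its reflection in $s$. Both solve the linearization of \eqref{eq:w1}. The function $(\Theta_+^{-1}+\Theta_-^{-1})^{-1}$ is concave and one-homogeneous in $(\Theta_+,\Theta_-)$, so it is a supersolution. It is bounded in $C^{2,1/2}$ and bounded below by a positive constant.

By Lemma \ref{lem:inv} and the implicit function theorem, the solution extends to a continuous branch $\kappa\mapsto w_\kappa\in\cX$. Condition (H1) follows from \eqref{eq:Iell} and Proposition \ref{prop:flux}.

By \eqref{eq:asyD} and Lemma \ref{lem:mono}(c), there is $s_0$ such that $\cD\gtrsim e^{(1-\gamma)|s|}\sin\alpha$ for $|s|\ge s_0$, uniformly for $\kappa$ near $1$. Also $h/J\ge\eta S^2\gtrsim e^{2|s|}\sin\alpha$ there, while $|BI|\lesssim e^{|s|}\sin\alpha$. After increasing $s_0$, the inequality in (H2) thus holds with $F=0$ on $\{|s|\ge s_0\}$.

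We next cut off $F_1$, still for $\kappa=1$. Let $f(s)$ be smooth, even and compactly supported, with $0\le f\le1-\varepsilon$ and $f=1-\varepsilon$ on $[-s_0,s_0]$. Then
\[
\dv_2(fF_1)+J\cD\ge f\cR_1+(1-f)J\cD-\Lambda|f'||F_1| .
\]
On $\{|s|\le s_0\}$ we have $\cR_1\gtrsim c\sin\alpha$, and $\cD/\sin\alpha$ is continuous and positive for $c=0$. So the right side is $\gtrsim\sin\alpha$ there if $\varepsilon>0$ is small. For $|s|\ge s_0$ we have $|F_1|\lesssim Je^{-\gamma|s|}\sin\alpha$. So the right side is at least $\frac\varepsilon2J\cD$ there if $|f'|$ is small enough. Fix such $\varepsilon$ and $f$.

Write $fF_1=IJ(V_1U+V_2N)$. The functions $V_1/\sin\alpha$ and $V_2/\sin^2\alpha$ are smooth on $\cC$ and compactly supported, and $V_1^2+V_2^2\le2(1-\varepsilon)V_2$. For $\kappa$ near $1$ define $F:=IJ(V_1U+V_2N)$, with the same $V_1,V_2$ but with $I,J,U,N$ computed from $w_\kappa$. This field is admissible if $\kappa\ge1-\varepsilon$.

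On the support of $f$, the functions $\cR/\sin\alpha$ and $BIJ/\sin\alpha$ depend continuously on $\kappa$ in the uniform norm. The first has a positive lower bound for $\kappa=1$. Hence (H2) holds for $\kappa$ near $1$.
\end{proof}

\subsection{Small Bend}

\begin{proposition}\label{prop:small}
For small $\kappa>0$, equation \eqref{eq:wk} has a solution in $\cX$ satisfying \textup{(H1)} and \textup{(H2)} with $F=0$.
\end{proposition}

\begin{proof}
Put $w=\kappa V$ and $s=\sqrt\kappa\,s'$. In this proof, H\"older norms refer to the variable $s'$. Dividing \eqref{eq:wk} by $-\kappa$ gives
\begin{equation}\label{eq:V}
V_{s's'}+\mathcal L_0V+z=\sqrt\kappa\,\mathcal N,\qquad\mathcal L_0:=(\partial_\alpha+3\cot\alpha+2\rho)(\partial_\alpha+\rho).
\end{equation}
Here $\mathcal N$ is a smooth function of $\sqrt\kappa$, of $(\tanh s,\sech s)$, of the point of $\Sp^4_+$, and of $V$ and its derivatives up to order two in the rescaled variables.

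The function $\Theta=\Lambda/\cosh s$ satisfies $\mathcal L_0\Theta=0$ and $\Theta_{s's'}=O(\kappa)$. By Lemma \ref{lem:inv}, the operator $\partial_{s'}^2+\mathcal L_0$ and its $O(\sqrt\kappa)$ perturbations have uniformly bounded inverses. Let $V_0$ solve $\mathcal L_0V_0=-z$ for each $s$, with $V_0=0$ for $c=0$. The contraction principle gives an odd solution of \eqref{eq:V}, vanishing for $c=0$, with $V=V_0+O(\sqrt\kappa)$ in $C^{2,1/2}$.

The $s$-derivatives of $\tanh s$ and $\sech s$ are $O(\sech s)$. So the bounded function $g:=\partial_s(V-V_0)$ solves $\mathcal Lg=O(\sqrt\kappa\sech s)$, where $\mathcal L=\partial_{s'}^2+\mathcal L_0+O(\sqrt\kappa)$. The conjugate operator $\cosh s\circ\mathcal L\circ\sech s$ has the same form. Both are invertible, and hence $g\cosh s=O(\sqrt\kappa)$ in $C^{2,1/2}$.

From \eqref{eq:Iell} we get $I/\ell=1+O(\kappa)$, so (H1) holds. By \eqref{eq:dict}, with errors $O(\sqrt\kappa)$ uniformly on $\cC$,
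\[
\frac B{\sin\alpha}\simeq1,\qquad\frac{B_U}{\sin\alpha}\simeq0,\qquad\frac\sigma{\kappa\sin^2\alpha}\simeq\frac{\sigma_0}{\sin^2\alpha},\qquad\frac{\sigma_U}\kappa\simeq\Lambda\,\partial_s\sigma_0 .
\]
Here, with $\Lambda':=\cosh s+\cos\alpha'$,
\[
\sigma_0:=-\sin\alpha\,(\partial_\alpha+\rho)V_0=\frac{\Lambda^2\sinh s}{\sin^2\alpha}\int_0^\alpha\frac{\sin^3\alpha'}{\Lambda'^3}\,d\alpha' .
\]
Since $\Lambda\le\Lambda'\le2\Lambda$,
\[
\partial_s\frac{\Lambda^2\sinh s}{\Lambda'^3}\ge\frac{\Lambda^2}{\Lambda'^2}\,\partial_s\frac{\sinh s}{\Lambda'}\ge\frac{\cos\alpha'}{8\Lambda},
\]
and so $\Lambda\,\partial_s\sigma_0\ge\frac1{32}\sin^2\alpha$. The second expression in \eqref{def:D} now gives
\[
\frac\cD{\kappa\sin\alpha}=\cosh s\,\partial_s\sigma_0+1-\rho b+2cz\sigma_0+O(\sqrt\kappa)\ge\frac{\sin^2\alpha}{64}+c^2-O(\sqrt\kappa).
\]
This is positive for small $\kappa$. Since also $(\kappa-1)B\le0$, condition (H2) holds with $F=0$.
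\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U_\kappa$ be given by Proposition \ref{prop:near} or \ref{prop:small}. By Proposition \ref{prop:crit}, its rotations are exactly the minimizers of $\int_\Omega L[u]$. They have no twist. Since $K_2\ge K_1$, \eqref{eq:Lin} shows that they are exactly the minimizers of $E$.
\end{proof}

\section{Loss of Symmetry}\label{sec:loss}

In this section we construct competitors which beat the bipolar fields in two regimes.

\subsection{Small Twist}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $K_2^*$ be the infimum of those $K_2>0$ for which $U=U_\kappa$ is a minimizer. Then $K_2^*\le K_1$.

The energy of a field without twist does not depend on $K_2$. By Theorem \ref{thm:main} it is at least $E(U)$, with equality only for rotations of $U$. So all minimizers have twist if $K_2<K_2^*$. The energy of a field with twist increases strictly with $K_2$, so it exceeds $E(U)$ if $K_2>K_2^*$. It remains to show that $U$ is not a minimizer when $K_2<K_1-K_3/8$.

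We place H\'elein's mode \cite{H} at the north pole. Write $x=\ee_z+dx'$ and $R=|x'|$, and let $\varphi'$ be the polar angle of $x'$. For $g\in C_c^\infty(0,\infty)$ put $f:=g(R)\sin\varphi'$ and
\[
u_{\varepsilon,d}:=\frac{U+\varepsilon f\ee_\theta}{\sqrt{1+\varepsilon^2f^2}}\in W^{1,2}_T .
\]
Since $w\in\cX$, we have $1-\omega=O(|x-\ee_z|^2)$ and $\nabla\omega=O(|x-\ee_z|)$. So, as $d\to0$, the rescaled field $U$ tends to $-x'/R$ in $C^1$ on the support of $f$, and the rescaled domain tends to a half-space.

For the limiting field, the terms of order $\varepsilon^2$ in the squared splay, twist and bend are
\[
-2R^{-3}\partial_R(R^2f^2),\qquad4R^{-2}g^2\cos^2\varphi',\qquad R^{-2}\big(\partial_R(Rf)\big)^2 .
\]
There are no terms of order $\varepsilon$. Integrating over the half-space,
\[
\lim_{d\to0}\frac{E(u_{\varepsilon,d})-E(U)}d=\frac{4\pi\varepsilon^2}3\int_0^\infty K_3R^2g'^2-2(K_1-K_2)g^2\,dR+O(\varepsilon^3).
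\]
The best constant in Hardy's inequality $\int R^2g'^2\ge\frac14\int g^2$ is $\frac14$. So the integral is negative for some $g$ when $2(K_1-K_2)>K_3/4$.
\end{proof}

\subsection{Large Bend}

Recall that $|u\times\curl u|=|(u\cdot\nabla)u|$ for unit fields. Fine oscillations can remove almost all of the bend.

\begin{lemma}\label{lem:relax}
$\displaystyle\inf_{u\in W^{1,2}_T}\int_\Omega|(u\cdot\nabla)u|^2=0$.
\end{lemma}

\begin{proof}
Let $u$ be a smooth unit field in $\Omega$ which equals $u_0$ outside a compact subset, and put $\mathbf b:=(u\cdot\nabla)u$. It suffices to find a field of the same kind whose bend energy is at most $\frac9{10}\int|\mathbf b|^2$, and then to iterate.

Near a point $x_0$ with $\mathbf b(x_0)\ne0$, the flow-box theorem gives a smooth function $\Upsilon$ with $u\cdot\nabla\Upsilon=0$ and $0\ne\nabla\Upsilon(x_0)\perp\mathbf b(x_0)$. Let $X_1:=\nabla\Upsilon/|\nabla\Upsilon|^2$, and let $X_2$ be the part of $\mathbf b$ orthogonal to $X_1$. Then $X_2\perp u$, and $|X_2|^2\ge\frac12|\mathbf b|^2$ on small balls about $x_0$. For a cut-off $0\le f\le1$ supported in such a ball, put
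\[
V:=u+f\big(\varepsilon^2\sin(\Upsilon/\varepsilon^3)X_1+\varepsilon\cos(\Upsilon/\varepsilon^3)X_2\big),\qquad u_\varepsilon:=V/|V| .
\]
Since $V\cdot\nabla\Upsilon=f\varepsilon^2\sin(\Upsilon/\varepsilon^3)$, we get $(u_\varepsilon\cdot\nabla)u_\varepsilon=\mathbf b-f^2\sin^2(\Upsilon/\varepsilon^3)X_2+O(\varepsilon)$. Hence
\[
\limsup_{\varepsilon\to0}\int|(u_\varepsilon\cdot\nabla)u_\varepsilon|^2\le\int|\mathbf b|^2-\frac14\int f^2|\mathbf b|^2 .
\]
By Vitali's covering theorem, there are finitely many disjoint balls and cut-offs of this type with $\sum\int f^2|\mathbf b|^2\ge\frac12\int|\mathbf b|^2$. Modifying $u$ in all of them multiplies the bend energy by at most $\frac78+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bend}]
Suppose that $u\in W^{1,2}_T$ and $u\cdot\ee_\theta\equiv0$. For almost every $\theta$, the restriction of $u$ to $\Sigma:=D\cap\{\rho>\frac12\}$ is a planar unit field of class $W^{1,2}$, and $|(u\cdot\nabla)u|=|\partial_zu_\rho-\partial_\rho u_z|$. Its trace on the arc of $\partial\Sigma$ is $\pm\ee_\varphi$. The sign is constant, because the trace belongs to $W^{1/2,2}$.

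The arc has length $2\pi/3$ and the chord has length $\sqrt3$. By Stokes' theorem,
\[
\int_\Sigma|(u\cdot\nabla)u|\,d\rho\,dz\ge\frac{2\pi}3-\sqrt3>0 .
\]
By the Cauchy--Schwarz inequality, $E(u)\ge c_0K_3$ for an absolute constant $c_0>0$.

By Lemma \ref{lem:relax}, there is a fixed $u^*\in W^{1,2}_T$ and a constant $c_1$ such that $E(u^*)\le c_1\max\{K_1,K_2\}+\frac12c_0K_3$ for all elastic constants. The theorem follows with $M=2c_1/c_0$.
\end{proof}

\end{document}
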